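\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\partial}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{note}{Note}
}

\begin{document}

\allowdisplaybreaks

\begin{flushleft}
\LARGE \bf Casimir Operators of Pattern Subalgebras
\\ of Triangular Lie Algebras
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The corner minors form a basis of invariants of the Lie algebra of strictly upper triangular matrices.
This theorem is extended to every subalgebra spanned by matrix units.
For each such pattern algebra we construct a basis of invariants which consists of explicit determinants
and generates the field of rational invariants.
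We then determine exactly when the centre of the enveloping algebra is a polynomial algebra:
certain graphs read off from the pattern must be forests. In this case the free generators are listed.
Determinants are also shown to generate the centre for a class of patterns where it need not be polynomial,
including all two-step nilpotent ideals spanned by matrix units. For general patterns they do not generate it.
\end{abstract}

\section{Introduction}

Let $\mathfrak t_0(n)$ be the real or complex Lie algebra of strictly upper triangular $n\times n$ matrices.
Boyko, Patera and Popovych \cite[Theorem~1]{BPP} proved by moving frames that its $[n/2]$ corner minors,
found in~\cite{TW}, form a functional basis of its invariants.
By an older theorem of Dixmier~\cite{Dix}, the same minors freely generate the centre of the enveloping algebra.

Several extensions are known.
Joseph~\cite{Jos} and Kostant~\cite{Kos} treated the nilradicals of Borel subalgebras of all semisimple Lie algebras;
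for nilradicals of parabolic subalgebras see \cite{Jos,LW}.
Bases of invariants were constructed for diagonal solvable extensions of $\mathfrak t_0(n)$ in \cite{BPP2,BPP3},
and for quotients of $\mathfrak t_0(n)$ by ideals spanned by matrix units in~\cite{Pan}.

The \emph{subalgebras} of $\mathfrak t_0(n)$ spanned by matrix units are called pattern algebras,
or nilpotent Lie poset algebras. There is one for every finite partially ordered set.
They include the nilradicals of parabolic subalgebras of $\mathfrak{sl}(n)$ and,
up to a central summand, those of its seaweed subalgebras~\cite{CM}.
Coll, Mayers and Russoniello~\cite{CMR} computed the index of an arbitrary pattern algebra,
that is, the number of its independent invariants. This is the closest earlier result known to us.

The purpose of this paper is to find the invariants themselves and to decide, for every pattern,
whether Dixmier's theorem remains true.
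Theorem~\ref{ThBasis} gives a basis of determinants for every pattern algebra.
Theorem~\ref{ThFree} gives a necessary and sufficient combinatorial condition for the centre to be polynomial.
Theorem~\ref{ThGen} gives generators of the centre in many cases where this condition fails.

After Sections~\ref{SecPrel} and~\ref{SecNot}, which fix the terminology,
the three theorems are illustrated on one algebra in Section~\ref{SecEx}.
They are proved in Sections~\ref{SecBasis}, \ref{SecFree} and~\ref{SecGen}.
What remains unsettled is stated in Section~\ref{SecConcl}.

\section{Preliminaries}\label{SecPrel}

The ground field $\mathbb F$ is $\mathbb R$ or $\mathbb C$.
Let $P$ be the set $\{1,\dots,n\}$ with a strict partial order $\prec$ such that $i\prec j$ implies $i<j$.
The pattern algebra $\g_P$ has the basis $e_{ij}$, $i\prec j$, with
\[
[e_{ij},e_{kl}]=\delta_{jk}e_{il}-\delta_{li}e_{kj}.
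\]
A chain gives $\g_P=\mathfrak t_0(n)$.
Denote by $x_{ij}$ the coordinate on $\g_P^*$ corresponding to $e_{ij}$.
Invariants of the coadjoint action are the functions annihilated by the vector fields
\begin{equation}\label{EqX}
X_{ij}=\sum_{l\succ j}x_{il}\frac{\p}{\p x_{jl}}-\sum_{k\prec i}x_{kj}\frac{\p}{\p x_{ki}},\qquad i\prec j.
\end{equation}
A \emph{basis of invariants} is a maximal functionally independent set of them.

Let $Z_P$ be the algebra of polynomial invariants.
Symmetrization maps $Z_P$ bijectively onto the centre of $U(\g_P)$, whose elements are the \emph{Casimir operators}.
The derivations $X_{ij}$ are locally nilpotent.
We use the standard consequence that every rational invariant is a ratio of polynomial invariants.
We also use the fact that the determinant of a matrix of distinct variables is irreducible.

\section{Notations}\label{SecNot}

For $p\in P$ put
\[
D(p)=\{i\mid i\prec p\},\quad U(p)=\{j\mid p\prec j\},\quad d_p=|D(p)|,\quad u_p=|U(p)|.
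\]
If $p\prec q$, then $d_p<d_q$ and $u_p>u_q$.
A set $I$ is \emph{lower} if $D(p)\subset I$ for all $p\in I$,
and a set $J$ is \emph{upper} if $U(q)\subset J$ for all $q\in J$.
The disjoint sets
\[
L=\{p\mid d_p<u_p\},\qquad H=\{q\mid u_q<d_q\}
\]
are lower and upper, respectively.

A \emph{corner of order $k$} is a pair $(I,J)$ of a lower set $I$ and an upper set $J$
such that $|I|=|J|=k$ and $i\prec j$ for all $i\in I$, $j\in J$. Its \emph{corner minor} is
\[
\Delta^I_J=\det(x_{ij})_{i\in I,\,j\in J},
\]
with rows and columns in increasing order. The empty corner has minor~$1$.
In a corner of order $k$ every $p\in I$ satisfies $d_p\leqslant k-1<u_p$,
and $d_p=k-1$ exactly when $p$ is the greatest element of~$I$. The symmetric statement holds for~$J$.
In particular, $I\subset L$ and $J\subset H$.

A corner and its minor are called \emph{principal} if $I$ has a greatest element or $J$ has a least element.
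The words greatest, least, maximal and minimal refer to~$\prec$.
``By symmetry'' means that we reverse $\prec$ and exchange rows with columns.

\section{Illustrative example}\label{SecEx}

The derived algebra of $\mathfrak t_0(7)$ has dimension $15$. Here $i\prec j$ means $j-i\geqslant2$,
and $L=\{1,2,3\}$, $H=\{5,6,7\}$. The principal minors are
\[
x_{16},\quad x_{17},\quad x_{26},\quad x_{27},\quad
\Delta^{13}_{67},\quad \Delta^{12}_{57},\quad \Delta^{13}_{57}.
\]
By Theorem~\ref{ThBasis} they form a basis of invariants.
The only other nonconstant corner minors are $\Delta^{12}_{67}=x_{16}x_{27}-x_{17}x_{26}$ and $\Delta^{123}_{567}$.
The identity
\[
x_{17}\,\Delta^{123}_{567}=\Delta^{12}_{57}\Delta^{13}_{67}-\Delta^{12}_{67}\Delta^{13}_{57}
\]
shows that $\Delta^{123}_{567}$ is not a polynomial in the basis.
No other choice of basis removes this defect.
Indeed, the three principal minors which border $x_{17}$ form a cycle in the sense of Section~\ref{SecFree},
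so the centre is not polynomial by Theorem~\ref{ThFree}.
By Theorem~\ref{ThGen} it is generated by the seven principal minors and~$\Delta^{123}_{567}$.

\section{Basis of invariants for an arbitrary pattern}\label{SecBasis}

\begin{lemma}\label{LemMinor}
Every corner minor is an invariant.
\end{lemma}

\begin{proof}
The first sum in~\eqref{EqX} annihilates $\Delta^I_J$ if $j\notin I$.
If $j\in I$, then $i\in I$, and this sum replaces row $j$ by a second copy of row~$i$, which again gives zero.
The second sum is treated by symmetry.
\end{proof}

Fix a linear \emph{row order} on $P$ along which $d$ does not decrease,
and a linear \emph{column order} along which $u$ does not decrease.
Order the pairs $p\prec q$, and the variables $x_{pq}$, lexicographically:
first by the row order of $p$, then by the column order of~$q$.

Put $m_p=\min(d_p,u_p)$.
Let $J_p$ consist of the first $m_p$ elements of $U(p)$ in the column order,
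and let $I_p$ consist of the first $m_p$ elements of $D(p)$ in the row order.
Then $J_p$ is an upper set and $I_p$ is a lower set. Hence
\begin{equation}\label{EqPivot}
q\in J_p\ \Longrightarrow\ u_q<m_p\leqslant d_p,\qquad
p\in I_q\ \Longrightarrow\ d_p<m_q\leqslant u_q.
\end{equation}
Call a pair $p\prec q$ \emph{free} if $q\notin J_p$ and $p\notin I_q$.
The two cases in~\eqref{EqPivot} exclude each other, so the number of free pairs is
\begin{equation}\label{EqN}
N=\dim\g_P-2\sum_{p\in P}\min(d_p,u_p).
\end{equation}

We attach a principal corner $(I,J)$ to each free pair $(p,q)$.
Suppose that $d_p\geqslant u_q$. Since $q\notin J_p$, we have $J_p\ne U(p)$ and so $m_p=d_p$.
The elements of $U(p)$ preceding $q$ in the column order therefore form an upper set
which has at least $d_p$ elements and contains~$U(q)$.
Add its elements to $U(q)$, in the column order, until a set $J'$ of $d_p$ elements is obtained.
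This is an upper set. Put
\[
I=D(p)\cup\{p\},\qquad J=J'\cup\{q\},\qquad C_{pq}=\Delta^I_J.
\]
If $d_p<u_q$, use the symmetric construction. In both cases $x_{pq}$ is the last variable in~$C_{pq}$, and
\begin{equation}\label{EqTri}
C_{pq}=\pm c_{pq}x_{pq}+(\text{a polynomial in earlier variables}),\qquad
c_{pq}=\Delta^{I\setminus\{p\}}_{J\setminus\{q\}}.
\end{equation}
The coefficient $c_{pq}$ is a corner minor in earlier variables.

Call $x\in\g_P^*$ \emph{generic} if no minor formed entirely of coordinates $x_{ij}$, $i\prec j$, vanishes at~$x$.

\begin{lemma}\label{LemCovector}
Let a nonzero covector $\xi=\sum\xi_{pq}\,dx_{pq}$ annihilate all $X_{ij}$ at a generic point.
Then $\xi_{pq}=0$ unless $p\in L$ and $q\in H$, and the last nonzero coordinate of $\xi$ belongs to a free pair.
\end{lemma}

\begin{proof}
The hypothesis reads
\begin{equation}\label{EqXi}
\sum_{l\succ j}x_{il}\xi_{jl}=\sum_{k\prec i}x_{kj}\xi_{ki},\qquad i\prec j.
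\end{equation}
We show by induction on $m_p$ that column $p$ of $\xi$ vanishes if $d_p\leqslant u_p$,
and that row $p$ vanishes if $u_p\leqslant d_p$.
Let $d_p\leqslant u_p$. For $d_p=0$ the column is empty.
For $j\in J_p$ we have $u_j<m_p=d_p<d_j$, so row $j$ vanishes by induction.
The equations~\eqref{EqXi} for the pairs $(p,j)$ become
\[
\sum_{k\in D(p)}x_{kj}\xi_{kp}=0,\qquad j\in J_p.
\]
This system is square and nonsingular, so column $p$ vanishes.
The assertion on rows follows by symmetry. This proves the first statement.

Let $\xi_{pq}$ be the last nonzero coordinate, so that $p\in L$.
Suppose that $q\in J_p$. Then $\xi_{pl}=0$ for $l\notin J_p$.
Each $i\prec p$ belongs to $L$, so column $i$ vanishes. The equations~\eqref{EqXi} for the pairs $(i,p)$ become
\[
\sum_{l\in J_p}x_{il}\xi_{pl}=0,\qquad i\in D(p).
\]
This system is again square and nonsingular, which contradicts $\xi_{pq}\ne0$.
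By symmetry $p\notin I_q$.
\end{proof}

\begin{theorem}\label{ThBasis}
For every pattern algebra $\g_P$, the $N$ determinants $C_{pq}$, where $(p,q)$ runs over the free pairs,
form a basis of invariants. Every rational invariant is a rational function of them.
Polynomial invariants involve only the variables $x_{pq}$ with $p\in L$, $q\in H$,
and the substitution $x_{pq}\to e_{pq}$ is an isomorphism of $Z_P$ onto the centre of $U(\g_P)$.
\end{theorem}

\begin{proof}
The $C_{pq}$ are invariants by Lemma~\ref{LemMinor}.
By~\eqref{EqTri} their differentials are independent at generic points.
By Lemma~\ref{LemCovector} the annihilator of the $X_{ij}$ at such a point has dimension at most~$N$.
Hence the $C_{pq}$ form a basis.

Lemma~\ref{LemCovector}, applied to $dF$, shows that $F\in Z_P$ involves only the stated variables.
The corresponding elements $e_{pq}$ commute because $L\cap H=\varnothing$.
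Symmetrization thus reduces to substitution and is multiplicative on~$Z_P$.

It remains to express a nonconstant $F\in Z_P$ rationally through the basis.
We use induction on its last variable $x_{pq}$. The pair $(p,q)$ is free by Lemma~\ref{LemCovector}.
Let $R$ be the algebra of polynomials in the earlier variables $x_{ij}$ with $i\in L$, $j\in H$.
By~\eqref{EqX} and the choice of the orders, $R$ is stable under all the derivations~\eqref{EqX}.
If $F$ has degree $s$ in~$x_{pq}$, then~\eqref{EqTri} gives
\[
c_{pq}^{\,s}F=\sum_{t=0}^sG_t\,C_{pq}^{\,t},\qquad G_t\in R.
\]
The left-hand side and $C_{pq}$ are invariants, and $C_{pq}$ is transcendental over~$R$.
Hence all $G_t$ are invariants. The induction hypothesis applies to them and to $c_{pq}\in R$.
\end{proof}

\begin{note}
For a chain the free pairs are $(k,n-k+1)$, $k\leqslant[n/2]$, and we recover \cite[Theorem~1]{BPP}.
The number~\eqref{EqN} is the index found in~\cite{CMR}.
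\end{note}

\section{Pattern algebras with polynomial centre}\label{SecFree}

Let $(I,J)$ be a nonempty corner.
A \emph{bordering} of it is a pair $(p,q)$ with $p\notin I$, $q\notin J$ such that $(I\cup\{p\},J\cup\{q\})$ is a corner.
Then $D(p)\subset I$ and $U(q)\subset J$.
Call $p$ \emph{tight} if $D(p)=I$, and call $q$ \emph{tight} if $U(q)=J$.
The bordered corner is principal exactly when $p$ or $q$ is tight.

Define a graph $\Gamma(I,J)$ as follows.
Its vertices are the tight members of the borderings and one more vertex, the \emph{root}.
Each bordering with a tight member gives an edge joining $p$ to $q$, a non-tight member being replaced by the root.
Multiple edges are kept, and a double edge counts as a cycle.
In Section~\ref{SecEx} the graph $\Gamma(\{1\},\{7\})$ is the triangle formed by the borderings $(3,6)$, $(3,5)$, $(2,5)$.

In the next four lemmas $\mathbb F=\mathbb C$. Let $Z_+\subset Z_P$ be the ideal of invariants without constant term.

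\begin{lemma}\label{LemIndec}
The principal minors are linearly independent modulo $Z_+^2$.
\end{lemma}

\begin{proof}
On polynomials in the $x_{pq}$, $p\in L$, $q\in H$, at most one of the two sums in~\eqref{EqX} acts nontrivially.
Hence $Z_P$ is graded by the degrees in the separate rows and columns.
Different corner minors have different multidegrees.
It therefore suffices to show that no product $F_1F_2$ of nonconstant multihomogeneous invariants
has the multidegree of a principal minor~$\Delta^I_J$.

By symmetry assume that $I$ has a greatest element~$p$.
Each row of $I$ occurs linearly in one factor and is absent from the other.
Let row $p$ occur in $F_1$, and let $i$ be a row of~$F_2$. Then $i\prec p$,
and $X_{ip}F_1$ is obtained from $F_1$ by renaming row $p$ as row~$i$.
Thus $X_{ip}F_1\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{LemNec}
If the principal minors freely generate $Z_P$, then every $\Gamma(I,J)$ is a forest.
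\end{lemma}

\begin{proof}
Let $(I,J)$ have order $k\geqslant1$, and put $A=(x_{ij})_{i\in I,\,j\in J}$, $c=\det A$.
We compute in the field of fractions $K$ of $\mathbb C[x]/(c)$.
Let $K_0\subset K$ be the subfield generated over $\mathbb C$ by the principal minors of order at most~$k$.
By the hypothesis it contains the images of all invariants of degree at most~$k$.

Over $K$ the matrix $A$ is singular and all entries of $\adj A$ are nonzero. Hence $\adj A$ has rank one:
\[
(\adj A)_{ji}=\pm\Delta^{I\setminus\{i\}}_{J\setminus\{j\}}=y_jz_i,\qquad y_j,z_i\in K\setminus\{0\}.
\]
The minor here is a corner minor if $i$ is maximal in $I$ and $j$ is minimal in~$J$.
Normalize $y_{j_0}=1$ for one minimal $j_0\in J$.
Then $z_i\in K_0$ for all maximal $i\in I$, and $y_j\in K_0$ for all minimal $j\in J$.

Since $c=0$ in $K$, each bordered minor splits:
\begin{equation}\label{EqSplit}
\Delta^{I\cup\{p\}}_{J\cup\{q\}}=\pm a_pb_q,\qquad
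a_p=\sum_{j\in J}x_{pj}y_j,\quad b_q=\sum_{i\in I}z_ix_{iq}.
\end{equation}
It is an irreducible polynomial of degree $k+1$, so $a_p$ and $b_q$ are nonzero.
Suppose that $q$ is not tight. Then some minimal element $j$ of $J$ lies outside $U(q)$,
and $(I,(J\setminus\{j\})\cup\{q\})$ is a corner of order~$k$.
By Cramer's rule its minor is $\pm y_jb_q$. Therefore $b_q\in K_0$.
In the same way $a_p\in K_0$ if $p$ is not tight.

Suppose that $\Gamma(I,J)$ has a cycle. Number its edges consecutively, starting at the root if the cycle contains it.
A cycle avoiding the root has even length, since rows and columns alternate in it.
Let $M_1$ and $M_2$ be the products of the minors of the odd and of the even edges.
By~\eqref{EqSplit} the factors belonging to tight vertices cancel in $M_1/M_2$, and so $M_1/M_2\in K_0$.
Hence there are polynomials $g$, $h$ in the principal minors of order at most $k$,
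with $g$ not divisible by $c$ in $\mathbb C[x]$, such that
\[
gM_1-hM_2=cF,\qquad F\in\mathbb C[x].
\]
Clearly $F$ is an invariant, so this is an identity in the polynomial algebra~$Z_P$.
In this algebra $c$, $g$, $h$ involve only generators of order at most $k$,
whereas $M_1$ and $M_2$ are different monomials in generators of order $k+1$.
Comparing the coefficients of $M_1$, we find that $c$ divides~$g$. This is a contradiction.
\end{proof}

For non-minimal $p$ and non-maximal $q$ put
\[
T_p=\{j\in U(p)\mid u_j<d_p\},\qquad T'_q=\{i\in D(q)\mid d_i<u_q\}.
\]

\begin{lemma}\label{LemT}
If no $\Gamma(I,J)$ has a double edge, then $|T_p|\leqslant d_p+1$ and $|T'_q|\leqslant u_q+1$.
\end{lemma}

\begin{proof}
Suppose that the upper set $T_p$ has at least $d_p+2$ elements, and choose in it an upper set with exactly $d_p+2$ elements.
A least element of this set would have $u=d_p+1$, which is impossible in~$T_p$.
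So the set has two different minimal elements $q$, $q'$. Let $J$ consist of its other elements.
Then $(p,q)$ and $(p,q')$ are borderings of the corner $(D(p),J)$, where $p$ is tight and $q$, $q'$ are not.
They form a double edge. The second inequality is symmetric.
\end{proof}

\begin{lemma}\label{LemSuf}
Let every $\Gamma(I,J)$ be a forest, and let $f\in\mathbb C[x]$ be irreducible.
Then the differentials of the principal minors are linearly independent at a general point of the hypersurface $f=0$.
\end{lemma}

\begin{proof}
Suppose that $\sum\lambda_M\,dM=0$ is a nontrivial relation over the field of fractions $K$ of $\mathbb C[x]/(f)$.
Let $k+1$ be the highest order of a minor with $\lambda_M\ne0$,
and let $S$ be the set of minors of this order with $\lambda_M\ne0$.
Minors of order one are distinct variables, so $k\geqslant1$.

Call a row $p$ \emph{extreme} if $d_p=k$, and a column $q$ \emph{extreme} if $u_q=k$.
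Corners of order at most $k$ contain no extreme rows or columns.
A minor from $S$ has at most one extreme row and at most one extreme column, and it has at least one of the two.
Regard it as an edge joining its extreme row to its extreme column, a missing end being replaced by a root.
Call the edge \emph{inner} if neither end is missing. We establish three properties of the resulting graph~$S$.

(i) \emph{All inner edges border the same corner $(I,J)$.}
An inner edge with ends $p$, $q$ is the minor $M$ of the corner $(D(p)\cup\{p\},U(q)\cup\{q\})$.
No other minor in the relation contains~$x_{pq}$.
The coefficient of $dx_{pq}$ therefore gives $\Delta^{D(p)}_{U(q)}=0$ in~$K$.
So $f$ is proportional to this minor, which determines $I=D(p)$ and $J=U(q)$.

(ii) \emph{Every vertex other than the root has degree at least two.}
Suppose that an extreme row $p$ occurs in only one $M\in S$. Then all derivatives $\p M/\p x_{pj}$ vanish in~$K$.
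Up to sign they include the $k+1\geqslant2$ maximal minors of a $k\times(k+1)$ matrix of distinct variables.
These are irreducible and not proportional, so $f$ cannot divide them all. Columns are symmetric.

(iii) \emph{The graph $S$ has an inner edge and is a subgraph of $\Gamma(I,J)$.}
An edge from a row $p$ to the root has $k+1$ columns, all lying in~$T_p$.
By Lemma~\ref{LemT} its set of columns is $T_p$, so $p$ has at most one such edge.
By~(ii) every row vertex $p$ lies on an inner edge, and the same holds for column vertices.
Thus $D(p)=I$ and $J\subset T_p$.
The edge from $p$ to the root, if there is one, is therefore a bordering of $(I,J)$ with a non-tight column.
Columns are symmetric, and the inner edges are covered by~(i).

A forest with an edge has at least two vertices of degree one. So (ii) and~(iii) contradict the hypothesis.
\end{proof}

The passage from such a lemma to generators is a familiar Jacobian argument; compare \cite{PPY,JS}.
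We include it in the next proof.

\begin{theorem}\label{ThFree}
For every pattern algebra $\g_P$ the following conditions are equivalent:
\begin{enumerate}\itemsep=0ex
\item[\rm(a)] the centre of $U(\g_P)$ is a polynomial algebra;
\item[\rm(b)] the principal minors are algebraically independent and generate $Z_P$;
\item[\rm(c)] the graph $\Gamma(I,J)$ is a forest for every nonempty corner $(I,J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Complexification preserves~(a) and does not affect (b) or~(c), and (b) implies~(a) over either field.
So we may assume $\mathbb F=\mathbb C$, and also $\g_P\ne0$.

Assume (a). By Theorem~\ref{ThBasis}, $Z_P$ is a polynomial algebra in $N$ variables, whence $\dim Z_+/Z_+^2=N$.
The principal minors include the $N$ minors~$C_{pq}$.
By Lemma~\ref{LemIndec} there are no others, and they give a basis of $Z_+/Z_+^2$.
Being homogeneous, they generate~$Z_P$. This proves~(b).
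Lemma~\ref{LemNec} shows that (b) implies~(c).

Assume (c). By Lemma~\ref{LemSuf} the principal minors are algebraically independent, so they are exactly the~$C_{pq}$.
Denote by $C\colon\g_P^*\to\mathbb C^N$ the map which they define.
By Theorem~\ref{ThBasis} any nonzero $F\in Z_P$ can be written as $g(C)/h(C)$ with coprime polynomials $g$ and~$h$.
Suppose that $h$ is not constant, and let $f$ be an irreducible factor of~$h(C)$.
Then $C$ maps the hypersurface $f=0$ into the set $g=h=0$, which has dimension at most $N-2$.
By Lemma~\ref{LemSuf}, however, $dC$ has rank $N$ at a general point of this hypersurface,
so the image has dimension at least $N-1$. Hence $h$ is constant, and (b) follows.
\end{proof}

\begin{note}\label{NoteTest}
Condition (c) can be checked without listing the corners. It is equivalent to the following two conditions.
\begin{enumerate}\itemsep=0ex
\item[1)] The inequalities $|T_p|\leqslant d_p+1$ and $|T'_q|\leqslant u_q+1$ hold.
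Mark the rows $p$ and the columns $q$ for which equality holds.
\item[2)] Group the pairs $p\prec q$ with $d_p=u_q>0$ according to the value of $(D(p),U(q))$.
Each group, regarded as a bipartite graph, is a union of disjoint trees with at most one marked vertex in each.
\end{enumerate}
Indeed, 1) is necessary by Lemma~\ref{LemT}, and the groups in 2) are the sets of edges of the graphs $\Gamma(I,J)$ which avoid the root.
Under 1), each vertex has at most one edge to the root.
A vertex of a group has such an edge exactly when it is marked, as in step~(iii) above.
\end{note}

\begin{corollary}
Let $\g_P=\langle e_{ij}\mid j-i\geqslant k\rangle$ be the $k$-th term of the lower central series of~$\mathfrak t_0(n)$.
The centre of $U(\g_P)$ is polynomial if and only if $k=1$ or $n\leqslant2k+2$.
\end{corollary}

\begin{proof}
For $k=1$ each graph has at most one edge, and we recover Dixmier's theorem.
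Let $k\geqslant2$. If $n\leqslant2k+2$, then $u_p\leqslant2$ for non-minimal $p$, and $P$ has no chain of four elements.
So both conditions of Note~\ref{NoteTest} hold.
Let $n\geqslant2k+3$, and consider $\Gamma(\{1\},\{n\})$.
For $k\geqslant3$ the borderings $(k+1,n-1)$ and $(k+1,n-2)$ form a double edge.
For $k=2$ the borderings $(3,n-1)$, $(3,n-2)$, $(2,n-2)$ form a triangle.
\end{proof}

\section{Pattern algebras with centre generated by minors}\label{SecGen}

When the centre is not polynomial, one may still expect the set of \emph{all} corner minors to generate it.
This is false in general.
Let $P$ be generated by the relations $1\prec2\prec5$, $3\prec4\prec5$ and $5\prec6\prec7$.
Writing $\Delta^I_J$ also for minors which are not corner minors, put
\begin{equation}\label{EqCounter}
F=x_{47}\,\Delta^{123}_{567}-x_{37}\,\Delta^{124}_{567}.
\end{equation}
Each term is annihilated by all $X_{ij}$ except $X_{34}$, and the contributions of $X_{34}$ cancel. So $F$ is a nonzero invariant.
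A product of corner minors of the same multidegree would have two factors, with the columns $\{5,6,7\}$ and~$\{7\}$.
But $\{1,2,3,4\}$ does not split into lower sets of sizes three and one.
Hence $F$ is not a polynomial in corner minors.

To state a positive result, define a new order $P^\sharp$ on $L\cup H$.
It coincides with $\prec$ on $L$ and on~$H$. Its only other relations are
\[
q\prec^\sharp p\quad\text{if}\quad q\in H,\ p\in L,\ p\not\prec q.
\]
Transitivity follows from that of~$\prec$.
The lower sets of $P^\sharp$ with $|H|$ elements are exactly the sets $I\cup(H\setminus J)$, where $(I,J)$ is a corner of~$P$.

A finite poset $Q$ is an \emph{interval order} if its sets $D(r)$ are linearly ordered by inclusion
or, equivalently, if its sets $U(r)$ are.
Let $E=\mathbb C^Q$ have the basis $v_r$, and let $\g_Q$ act by $e_{rs}v_t=\delta_{st}v_r$.
Put $v_K=\bigwedge_{r\in K}v_r$, and let $W_k\subset\Lambda^kE$ be spanned by the $v_K$ with $K$ lower.
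These vectors are annihilated by~$\g_Q$.
For integers $k_1,\dots,k_m$ between $0$ and $|Q|$, let
\[
\pi\colon\Lambda^{k_1}E\otimes\dots\otimes\Lambda^{k_m}E\to V
\]
be the projection onto the irreducible $GL(E)$-module whose Young diagram has the column lengths $k_1,\dots,k_m$.

\begin{lemma}\label{LemInterval}
If $Q$ is an interval order, then $V^{\g_Q}=\pi(W_{k_1}\otimes\dots\otimes W_{k_m})$.
\end{lemma}

Finite generation of invariants for the corresponding groups is due to B\'erczi~\cite{Ber},
who credits the case of ideals to A'Campo-Neuen.
The exact statement above rests on the following theorem of Feigin, Fourier and Littelmann~\cite{FFL}.
Number $Q$ by $1,\dots,\nu$. For a set $K$ of $k$ elements, write
\[
\{1,\dots,k\}\setminus K=\{i_1<\dots<i_t\},\qquad K\setminus\{1,\dots,k\}=\{j_1>\dots>j_t\},
\]
and let $s(K)$ be the indicator vector of the pairs $(i_1,j_1),\dots,(i_t,j_t)$.
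Let $\Sigma$ be the set of sums $s(K_1)+\dots+s(K_m)$ with $|K_a|=k_a$.
If $w$ is a lowest weight vector of $V^*$, then the vectors $\prod_{i<j}e_{ij}^{s_{ij}}w$, $s\in\Sigma$,
form a basis of $V^*$ for any fixed order of the factors.
(This combines the basis theorem and the Minkowski sum property in~\cite{FFL}, transported by the automorphism $X\mapsto-X^{\rm T}$.)

\begin{proof}[Proof of Lemma~\ref{LemInterval}]
Denote the right-hand side by $W_Q$. Since $W_Q\subset V^{\g_Q}$, it suffices to compare dimensions.

\emph{Step 1.} Suppose that $\g_Q$ is an ideal of $\mathfrak t_0(\nu)$, so that $i\leqslant r\prec s\leqslant j$ implies $i\prec j$.
Let $\Sigma_0$ consist of those $s\in\Sigma$ which vanish on all pairs $i\prec j$.
Placing the factors from $\g_Q$ on the left in the above basis, we get
\[
\dim V^{\g_Q}=\dim V^*/\g_QV^*\leqslant|\Sigma_0|.
\]
Let $s=s(K_1)+\dots+s(K_m)\in\Sigma_0$. Each $K=K_a$ is lower.
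This is clear if $t=0$. Otherwise $i_1$ is the first number outside $K$ and $j_1$ is the last number in~$K$.
A relation from outside $K$ into $K$ would then give $i_1\prec j_1$, contrary to $s\in\Sigma_0$.

In the standard realization of $V$, the vector $\pi(v_{K_1}\otimes\dots\otimes v_{K_m})$
is the product of the minors $\det(z_{rc})_{r\in K_a,\,c\leqslant k_a}$ of a matrix of variables.
Order monomials lexicographically, giving priority to columns with smaller numbers.
Within column $c$ put $z_{cc}$ first and then the other $z_{rc}$ by decreasing~$r$.
The leading monomial of the minor of $K$ is
\[
z_{j_1i_1}\cdots z_{j_ti_t}\prod_{c\in K,\ c\leqslant k}z_{cc}.
\]
(This matching of rows with columns comes from Feigin's PBW tableaux~\cite{Fei}.)
Thus the leading monomial of the product determines~$s$.
Choosing one product for each $s\in\Sigma_0$ gives $\dim W_Q\geqslant|\Sigma_0|$, as required.

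\emph{Step 2.} For a general interval order we use induction on $\sum_rd_ru_r$, computed in~$Q$.
The step is the usual shifting of set systems, realized as a limit of linear transformations.
Suppose first that there are no $a$, $b$ with $D(a)\subsetneq D(b)$ and $U(a)\subsetneq U(b)$.
Then $Q$ can be numbered so that $D$ does not decrease and $U$ does not increase. This makes $\g_Q$ an ideal, and Step~1 applies.

Otherwise take such $a$ and~$b$; they are incomparable.
Define $Q'$ by replacing the relation $b\prec s$ with $a\prec s$ for every $s\in U(b)\setminus U(a)$.
This exchanges $U(a)$ and $U(b)$ and keeps all other sets~$U(r)$.
The new relation is transitive because $D(a)\subset D(b)$. Hence $Q'$ is an interval order.
All $d_r$ are unchanged, and $\sum_rd_ru_r$ decreases.

Put $g_\tau=1+\tau e_{ab}$. Conjugation by $g_\tau$ sends $e_{bs}$ to $e_{bs}+\tau e_{as}$ and $e_{ra}$ to $e_{ra}-\tau e_{rb}$,
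and it fixes the other basis elements of~$\g_Q$.
Since $D(a)\subset D(b)$, the subspace $g_\tau\g_Qg_\tau^{-1}$ tends to $\g_{Q'}$ as $\tau\to\infty$.
By semicontinuity, $\dim V^{\g_Q}\leqslant\dim V^{\g_{Q'}}$.

Let $K$ be a lower set of $Q'$ with $k$ elements. We claim that $v_K$ is a limit of vectors from~$g_\tau W_k$.
Suppose that $K$ is also lower in~$Q$. Then $g_\tau v_K=v_K$ unless $b\in K$ and $a\notin K$.
In the latter case $K$ does not meet $U(b)$, so $\widetilde K=(K\setminus\{b\})\cup\{a\}$ is lower in $Q$,
and $v_K=g_\tau(v_K\pm\tau v_{\widetilde K})$.
Suppose now that $K$ is not lower in~$Q$. Then $a\in K$, $b\notin K$, and $K$ meets $U(b)\setminus U(a)$.
It follows that $K$ contains $D(b)$ and does not meet~$U(a)$.
So $\widetilde K=(K\setminus\{a\})\cup\{b\}$ is lower in $Q$, and $\tau^{-1}g_\tau v_{\widetilde K}\to\pm v_K$.

The claim gives $\dim W_Q\geqslant\dim W_{Q'}$.
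By induction $\dim W_{Q'}=\dim V^{\g_{Q'}}\geqslant\dim V^{\g_Q}$.
\end{proof}

\begin{theorem}\label{ThGen}
If $P^\sharp$ is an interval order or a disjoint union of two interval orders,
then the corner minors generate the centre of $U(\g_P)$.
\end{theorem}

\begin{proof}
We may assume $\mathbb F=\mathbb C$. Put $h=|H|$.
Let $Y$ be a matrix of variables with $h$ columns and with rows indexed by $L\cup H$.
Denote by $Y_K$ the submatrix with the rows~$K$.
Let $A=\bigoplus A_m$ be the graded algebra generated by the maximal minors $\det Y_K$.
The algebra $\g_{P^\sharp}$ acts on $A$; its group is generated by adding multiples of row $r$ to row $s$ for $r\prec^\sharp s$.

Consider the $L\times H$ matrix $X=Y_LY_H^{-1}$.
The operations within $L$ and within $H$ induce on $X$ the row and column operations generated by~\eqref{EqX}.
A relation $q\prec^\sharp p$ with $q\in H$, $p\in L$ translates the entry $x_{pq}$, which is absent from the pattern.
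For $F\in Z_P$ and $m\geqslant\deg F$, it follows that $(\det Y_H)^mF(X)$ is an invariant element of~$A_m$.
Moreover, $\det Y_K/\det Y_H=\pm\Delta^I_J$ for $K=I\cup(H\setminus J)$.
So it suffices to prove that the invariants in $A_m$ are spanned by products of minors $\det Y_K$ with $K$ lower in~$P^\sharp$.

Write $P^\sharp=Q_1\sqcup Q_2$, where $Q_2$ may be empty, and put $E_i=\mathbb C^{Q_i}$.
The space $A_m$ is the irreducible $GL(E_1\oplus E_2)$-module with $m$ columns of length~$h$.
By the Littlewood--Richardson rule for a rectangle,
\[
A_m=\bigoplus_\lambda V_\lambda(E_1)\otimes V_{\bar\lambda}(E_2),
\]
where $\lambda$ has the column lengths $k_1\geqslant\dots\geqslant k_m$ and $\bar\lambda$ has the column lengths $h-k_a$.
Fix a nonzero summand and consider the multiplication map
\[
\bigotimes_{a=1}^m\Lambda^{k_a}E_1\otimes\bigotimes_{a=1}^m\Lambda^{h-k_a}E_2\to A_m.
\]
Its image lies in the summands indexed by $\lambda$ and by diagrams below $\lambda$ in the dominance order.
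By Schur's lemma its component in the summand $\lambda$ is a multiple of $\pi\otimes\pi$.
This multiple is nonzero, since the product of the highest weight vectors is a nonzero element of that summand.
Apply Lemma~\ref{LemInterval} to $Q_1$ and~$Q_2$.
Every invariant in the summand $\lambda$ then equals a linear combination of the required products plus an invariant from lower summands.
Induction on $\lambda$ completes the proof.
\end{proof}

\begin{corollary}
Let $\g_P$ be an ideal of $\mathfrak t_0(n)$. The corner minors generate the centre of $U(\g_P)$ in each of the following cases:
\begin{enumerate}\itemsep=0ex
\item[\rm1)] $\g_P$ contains $e_{r,r+1}$, where $r=[n/2]$;
\item[\rm2)] $[\g_P,[\g_P,\g_P]]=0$;
\item[\rm3)] $\g_P$ is the nilradical of a parabolic subalgebra (compare \cite{Jos,LW}).
\end{enumerate}
\end{corollary}

\begin{proof}
For an ideal the sets $D(p)$ are initial segments growing with $p$, and the sets $U(p)$ are final segments shrinking with~$p$.
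In particular, $L$ and $H$ are interval orders.
In case~1), $L=\{1,\dots,r\}$. In case~3), $L$ and $H$ are unions of blocks.
In both cases $p\prec q$ for all $p\in L$, $q\in H$, so $P^\sharp$ is the disjoint union of $L$ and~$H$.

In case 2) the poset $P$ has no chain of four elements.
Denote by $D^\sharp$ the sets of predecessors in~$P^\sharp$.
For $q\in H$ the set $D^\sharp(q)$ is an initial segment of $H$ without maximal elements of~$P$.
For $p\in L$ the sets $D^\sharp(p)$ grow with~$p$.
They are initial segments of $H$ when $p$ is minimal in~$P$. Otherwise they contain all non-maximal elements of~$H$.
Hence all the sets $D^\sharp$ are nested, and $P^\sharp$ is an interval order.
\end{proof}

\section{Concluding remarks}\label{SecConcl}

Theorems~\ref{ThBasis} and~\ref{ThFree} impose no restriction on the pattern.
They settle, for all pattern algebras, the construction of a basis of invariants and the polynomiality of the centre.

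Theorem~\ref{ThGen} gives only a sufficient condition.
The invariant~\eqref{EqCounter} shows that some condition is needed.
We have not been able to decide whether the corner minors generate the centre for every ideal of $\mathfrak t_0(n)$ spanned by matrix units.

For arbitrary patterns the description of the whole centre includes a classical problem of invariant theory.
If $P$ is obtained by placing $|Q|$ incomparable elements above a poset $Q$, then by Theorem~\ref{ThBasis}
$Z_P$ is the algebra of invariants of square matrices under multiplication by the pattern group of~$Q$.
Finite generation of these algebras is the subject of the Popov--Pommerening problem (see~\cite{Ber}), which is not addressed here.

\begin{thebibliography}{99}\itemsep=0ex\small

\bibitem{Ber}
B\'erczi G., On the Popov--Pommerening conjecture for linear algebraic groups,
{\it Compos. Math.}, 2018, V.154, 36--79; arXiv:1304.7719.

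\bibitem{BPP}
Boyko V., Patera J. and Popovych R., Invariants of Lie algebras with fixed structure of nilradicals,
{\it J. Phys. A}, 2007, V.40, 113--130; math-ph/0606045.

\bibitem{BPP2}
Boyko V., Patera J. and Popovych R., Invariants of triangular Lie algebras, arXiv:0704.0937.

\bibitem{BPP3}
Boyko V., Patera J. and Popovych R., Invariants of solvable Lie algebras with triangular nilradicals
and diagonal nilindependent elements, arXiv:0706.2465.

\bibitem{CM}
Coll V.E. and Mayers N., The nilradical of a seaweed algebra, arXiv:2602.13467.

\bibitem{CMR}
Coll V.E., Mayers N. and Russoniello N., The index of nilpotent Lie poset algebras,
{\it Linear Algebra Appl.}, 2020, V.605, 118--129.

\bibitem{Dix}
Dixmier J., Sur les repr\'esentations unitaires des groupes de Lie nilpotents. IV,
{\it Canad. J. Math.}, 1959, V.11, 321--344.

\bibitem{Fei}
Feigin E., $\mathbb G_a^M$ degeneration of flag varieties, {\it Selecta Math.}, 2012, V.18, 513--537.

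\bibitem{FFL}
Feigin E., Fourier G. and Littelmann P., PBW filtration and bases for irreducible modules in type $A_n$,
{\it Transform. Groups}, 2011, V.16, 71--89.

\bibitem{Jos}
Joseph A., A preparation theorem for the prime spectrum of a semisimple Lie algebra,
{\it J. Algebra}, 1977, V.48, 241--289.

\bibitem{JS}
Joseph A. and Shafrir D., Polynomiality of invariants, unimodularity and adapted pairs,
{\it Transform. Groups}, 2010, V.15, 851--882.

\bibitem{Kos}
Kostant B., The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup
of a semisimple Lie group, {\it Mosc. Math. J.}, 2012, V.12, 605--620.

\bibitem{LW}
Lipsman R.L. and Wolf J.A., Canonical semi-invariants and the Plancherel formula for parabolic groups,
{\it Trans. Amer. Math. Soc.}, 1982, V.269, 111--131.

\bibitem{Pan}
Panov A.N., Invariants of coadjoint representation of regular factors, arXiv:0911.1976.

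\bibitem{PPY}
Panyushev D., Premet A. and Yakimova O., On symmetric invariants of centralisers in reductive Lie algebras,
{\it J. Algebra}, 2007, V.313, 343--391.

\bibitem{TW}
Tremblay S. and Winternitz P., Invariants of the nilpotent and solvable triangular Lie algebras,
{\it J. Phys. A}, 2001, V.34, 9085--9099; arXiv:0709.3116.

\end{thebibliography}

\end{document}
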